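\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\avg}{\operatorname*{avg}}
\newcommand{\Car}{\mathrm{Car}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On the tournaments with the most $k$-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for $k\ge 8$ divisible by 4 and all large $n$, the carousel is the unique $n$-tournament with the most directed $k$-cycles. For every other $k\ge5$ and large $n$, we show that the extremal tournaments are regular or near regular, and that they are doubly regular whenever a doubly regular $n$-tournament exists. For 5-cycles we also find sharp upper bounds, with all cases of equality, when $n\equiv1,2\pmod 4$.
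\end{abstract}

\section{Introduction}

Komarov and Mackey~\cite{KM} expressed the number of 5-cycles of a tournament through its edge scores, and deduced that the maximum is $\frac34\binom n5+O(n^4)$. Savchenko~\cite{Sav5} sharpened their bound to $(n+1)n(n-1)(n-2)(n-3)/160$ for odd $n$. Equality holds exactly for doubly regular tournaments, which requires $n\equiv3\pmod4$, and he left the other orders open. For longer cycles, the leading term of the maximum was found by Grzesik, Kr\'al', Lov\'asz and Volec~\cite{GKLV} and by Fang and Huang~\cite{FH}. Here we study the tournaments that attain the maximum exactly.

Let $c(T,k)$ be the number of directed $k$-cycles in $T$, and let $c(n,k)$ be its maximum over $n$-tournaments. Call $T$ {\bf extremal} if it attains this maximum. For odd $n$, the {\bf carousel} $\Car_n$ has vertex set $\Z_n$ and edges $a\to a+1,\dots,a+\frac{n-1}2$. For even $n$ it is $\Car_{n+1}$ with a vertex deleted. We prove the following.
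\begin{itemize}
\item If $4\mid k$, $k\ge8$ and $n$ is large, then $\Car_n$ is the only extremal tournament (Theorem~\ref{thm:car}).
\item If $4\nmid k$, $k\ge5$ and $n$ is large, then every extremal tournament is regular or near regular. It is doubly regular if any $n$-tournament is. We also obtain the second term of $c(n,k)$ (Theorem~\ref{thm:dr}).
\item For $k=5$ there are explicit bounds for $n\equiv1,2\pmod4$, each attained infinitely often (Theorem~\ref{thm:five} and Proposition~\ref{prop:exist}).
\end{itemize}

\subsection{Context and motivation}

The values $c(n,3)$ and $c(n,4)$ are classical~\cite{KS,BH}. A random tournament has on average $R(n,k)=\frac{(k-1)!}{2^k}\binom nk$ cycles of length $k$. Bartley and Day conjectured that $c(n,k)\sim R(n,k)$ when $4\nmid k$, and that $c(n,k)\sim c(\Car_n,k)$ when $4\mid k$. The first statement and the case $k=8$ were proved in~\cite{GKLV}, and the remaining cases in~\cite{FH}.

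Fang and Huang ask whether the carousel is exactly extremal for $4\mid k$, $k\ge12$ and large odd $n$. Savchenko~\cite{Sav8} conjectured this for $k=8$ among regular tournaments. Theorem~\ref{thm:car} settles both problems, covers even $n$, and adds uniqueness. Some lower bound on $n$ is needed, since doubly regular tournaments have more 8-cycles than the carousel for $11\le n\le35$~\cite{Sav8}.

Savchenko also conjectured that no tournament has more 6-cycles than a doubly regular one of the same order, and that no regular tournament has more 7-cycles (see~\cite{Sav8}). For these two lengths all doubly regular $n$-tournaments have the same count~\cite{Sav6,Sav7}. So Theorem~\ref{thm:dr} confirms both conjectures for all large orders at which such tournaments exist.

When $4\nmid k$ we do not determine $c(n,k)$ for every large $n$. There is a known obstacle. Doubly regular $n$-tournaments are equivalent to skew Hadamard matrices of order $n+1$~\cite{RB}, so by Theorem~\ref{thm:dr} a description of the extremal tournaments would decide the existence of these matrices for all large orders.

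Lemma~\ref{lem:coarse} adapts eigenvalue arguments from~\cite{GKLV,FH}. The majorization in Lemma~\ref{lem:diamond} is a continuous form of that in~\cite{FH}; what we add is a loss linear in the number of diamonds. Lemma~\ref{lem:arc} uses the classical method of polarization~\cite{BT}.

\section{The number of 5-cycles in a tournament}

For an $n$-tournament $T$, let $S_{uv}=1$ if $u\to v$, let $S_{uv}=-1$ if $v\to u$, and let $S_{uu}=0$. With $J$ the all-ones matrix, put
\[
s=S\one,\qquad \sigma=|s|^2,\qquad G=SS^{\top}=-S^2,\qquad E=G-nI+J .
\]
Thus $s_v=od(v)-id(v)$. The nonzero eigenvalues of $G$ have even multiplicity and $\tr G=n(n-1)$, so $\|G\|\le\binom n2$.

We call $T$ {\bf balanced} if all $|s_v|\le1$, that is, if it is regular ($n$ odd) or near regular ($n$ even). It is {\bf doubly regular} if $E=0$; then it is regular, because $\one^\top E\one=\sigma$. It is {\bf nearly doubly regular} if it is regular and $G_{uv}\in\{1,-3\}$ for $u\ne v$. These agree with the definitions in~\cite{Sav5}.

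\begin{theorem}\label{thm:five}
Let $T$ be an $n$-tournament with $n\ge6$, and put $b(n)=(n+2)n(n-1)(n-2)(n-4)/160$.
\begin{enumerate}
\item[(a)] If $n\equiv1\pmod4$, then $c(T,5)\le n(n-1)(n^3-4n^2+n-14)/160$, with equality if and only if $T$ is nearly doubly regular.
\item[(b)] If $n\equiv2\pmod4$, then $c(T,5)\le b(n)$, with equality if and only if $T$ is a doubly regular tournament with one vertex deleted.
\item[(c)] If $n\equiv0\pmod4$, then $c(T,5)\le b(n)+n(n-3)/16$.
\end{enumerate}
\end{theorem}

\begin{proof}
For an edge $u\to v$, let $A,B,C,D$ count the common out-neighbors, the common in-neighbors, the $w$ with $u\to w\to v$, and the $w$ with $v\to w\to u$. Theorem~2.1 of~\cite{KM} states that
\[
8c(T,5)=6\binom n5-\sum_{u\to v}\big[(C{+}D)(A{-}B)^2+(A{+}B)(C{-}D)^2-2(A{+}B)(C{+}D)\big].
\]
Substitute $2(A-B)=s_u+s_v$, $2(C-D)=s_u-s_v-2$, $2(A+B)=n-2+G_{uv}$ and $2(C+D)=n-2-G_{uv}$. We have $\sum_{u\to v}(s_u-s_v)=\sigma$, and $\sum_{u\to v}G_{uv}(s_u-s_v)=\sum_u s_u(S^3)_{uu}=0$. With $H=G-(n-1)I$ and $w=n^2-5n+7$, the result is
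\[
32c(T,5)=24\binom n5+n(n-1)w-\Psi,\qquad \Psi=w\sigma-s^\top Hs+\|H\|_F^2 .
\]
The three bounds say that $\Psi$ is at least $5n(n-1)$, $n(n-1)^2$ and $wn+n^2$, respectively. The substitutions also show that $H_{uv}\equiv n-s_u+s_v\pmod4$ for $u\to v$, and $\one^\top H\one=\sigma-n(n-1)$.

Suppose first that $T$ is not balanced. The largest eigenvalue $\lambda$ of $H$ has multiplicity at least two, and $\lambda\le\binom{n-1}2\le w$. If $n$ is even, then $\sigma\ge n+8$, so
\[
\Psi\ge(w-\lambda)(n+8)+2\lambda^2\ge w(n+8)-(n+8)^2/8 .
\]
This exceeds $n(n-1)^2\ge wn+n^2$ by $\frac{39}8n^2-36n+48>0$. If $n$ is odd, then $\sigma\ge8$ and $H$ also has the eigenvalue $1-n$. Hence $\Psi\ge8w-8+(n-1)^2$, which exceeds $5n(n-1)$ for $n\ge9$.

Now let $T$ be balanced. In case (a), $H_{uv}\equiv1\pmod4$ for $u\neq v$, so $(H_{uv}-1)(H_{uv}+3)\ge0$. Summing gives $\Psi\ge5n(n-1)$, with equality as stated.

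For even $n$ we have $\Psi=wn+\sum_{u\ne v}(H_{uv}^2-s_us_vH_{uv})$. In case (c), $H_{uv}\equiv s_us_v-1\pmod4$, so each summand is at least $1-s_us_v$ and the sum is at least $n^2$.

In case (b), write $H_{uv}=-1-s_us_v+y_{uv}$. Then $y_{uv}\in4\Z$ and $\sum_{u\ne v}y_{uv}=0$, so
\[
\Psi=n(n-1)^2+\sum_{u\ne v}(y_{uv}^2-3s_us_vy_{uv})\ge n(n-1)^2,
\]
with equality exactly when $y=0$. Add the vertex that makes $T$ regular. The condition $y=0$ says that the new matrix $G$ has entry $-1$ at each pair of distinct old vertices. Its rows sum to zero, so this is equivalent to double regularity.
\end{proof}

Doubly regular tournaments exist for every prime power order $\equiv3\pmod4$, so (b) is attained infinitely often. The next proposition does the same for (a), and shows that (c) is then within $O(n^2)$ of the truth. Nearly doubly regular tournaments have been constructed before (see~\cite{Sav5,Satake}), and we claim no novelty for the first construction.

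\begin{prop}\label{prop:exist}
If there is a doubly regular tournament of order $r\ge7$, then there is a nearly doubly regular tournament of order $2r-1$, and $c(r+1,5)\ge b(r+1)$.
\end{prop}

\begin{proof}
Delete a vertex, let $A$ be the remaining matrix, and put $s=A\one$ and $D=\operatorname{diag}(s)$. Then $AA^\top=rI-J-ss^\top$ and $As=-\one$. The matrix
\[
\begin{pmatrix}A&A-D&-s\\A+D&-A&-s\\s^\top&s^\top&0\end{pmatrix}
\]
defines a regular tournament. Each off-diagonal entry of its matrix $G$ is $1$, $-3$, or $-1\pm A_{uv}(s_u-s_v)$ with $s_u\neq s_v$. This proves the first claim.

For the second, let $n=r+1$ and border the doubly regular matrix $S'$ with a column $x\in\{\pm1\}^r$ of sum 1. Then $s=(x,-1)$, $H_{uv}=x_ux_v-1$ for old vertices, and the new column of $H$ is $-S'x$. Hence $\|H\|_F^2=4n(n-2)$ and $s^\top Hs=n(n-2)$, which gives $\Psi=n(n-1)^2$.
\end{proof}

\section{The number of $k$-cycles in a tournament}\label{sec:exp}

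From now on $k\ge5$ is fixed and $n\to\infty$. Implied constants depend only on $k$, as does the positive constant $\beta$, which may change from line to line. Put
\[
K=S/n,\qquad \theta=\|K\|,\qquad \rho^2=\sigma/n^3,\qquad p=\lfloor(k-3)/2\rfloor,\qquad \Lambda=\sum_{j=0}^p(-1)^j|K^js|^2 .
\]
Since $\theta^2\le\frac12$, we have $\sigma/2\le\Lambda\le\sigma$.

A {\bf switching} replaces $S$ by $DSD$, where $D$ is diagonal with entries $\pm1$. Let $S_0=(\sgn(b-a))_{a,b\le n}$ be the matrix of the transitive tournament, and let $K_0=S_0/n$. Write $T(\eps)$ for its switching by $D=\operatorname{diag}(\eps)$. For alternating $\eps$ this is $\Car_n$, as one sees for odd $n$ by relabeling $a$ as $a(n+1)/2$ modulo $n$.

We work with the normalized count
\[
N(T)=\frac{k2^k}{n^k}c(T,k)=n^{-k}\sum_{v_1,\dots,v_k\text{ distinct}}\ \prod_{j\in\Z_k}(1+S_{v_jv_{j+1}}).
\]
For a directed multigraph $\Gamma$, let $t(\Gamma)$ be the average, over all maps $V(\Gamma)\to V(T)$, of the product of the entries of $S$ on the edges of $\Gamma$. Averaging over a leaf produces a factor $\pm s_x/n$. So $|t(\Gamma)|\le\rho$ if $\Gamma$ has a leaf, and $|t(\Gamma)|\le\rho^2$ if it has two.

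Expand the product over the edge sets $F$ of the $k$-cycle, and let $f$ be the number of vertices covered by $F$. If a component of $F$ has an odd number of edges, then reversing the order of its vertices changes the sign, and $F$ contributes nothing. M\"obius inversion over the partitions $\pi$ of the $f$ vertices gives
\begin{equation}\label{eq:exp}
N(T)=\sum_F\sum_\pi\mu(\pi)\,a_F\,n^{-i}\,t(F/\pi),\qquad i=f-|\pi|,\quad a_F=\frac{(n-f)_{k-f}}{n^{k-f}}=1+O(1/n).
\end{equation}
Here $F$ is empty, a disjoint union of paths of even length, or (for even $k$) the whole cycle. Also $\mu(\pi)=(-1)^i$ for $i\le1$.

Put $d_a(u)=n(K^a)_{uu}$, which vanishes for odd $a$. The terms with $i\le1$ add up to the following.
\begin{enumerate}
\item The empty set gives $(n)_k/n^k$.
\item The whole cycle gives $\tr K^k$, and also the \emph{figure eights} $-n^{-1}\avg_u d_a(u)d_b(u)$ with $a+b=k$.
\item Single paths with $i=0$ give $-k\Lambda/n^3$, once $a_F$ is replaced by 1.
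\item Paths with their ends identified give the \emph{closed paths} $-ka_Fn^{-1}\tr K^{2j}$ for $1\le j\le p+1$.
\item Paths with an end identified with an inner vertex give the \emph{tadpoles} $-a_Fn^{-1}\avg_ud_a(u)(K^b\one)_u$, with $a,b\ge2$ even.
\item Unions of two or more paths with $i=0$ give $O(\rho^4)$.
\item All that remains, including the error made in item 3, consists of terms $O(1/n)\,t(\Gamma)$ in which $\Gamma$ has at least two leaves.
\end{enumerate}
In particular $N(T)=1+\tr K^k+O(\rho^2+1/n)$.

\begin{lemma}\label{lem:coarse}
If $T$ is extremal, then $\rho=o(1)$. If moreover $k\equiv2\pmod4$, then $\theta=o(1)$.
\end{lemma}

\begin{proof}
The matrix $Z=K+J/n$ is nonnegative with trace 1, and $N(T)=\tr Z^k+O(1/n)$. Let $r$ be its Perron root. By Schur triangularization, its eigenvalues are $x_j+\mathrm iy_j=v_j^*Zv_j$ for an orthonormal basis $(v_j)$. Thus $x_j=v_j^*Jv_j/n\ge0$ and $\mathrm iy_j=v_j^*Kv_j$. We have $|(x_j+\mathrm iy_j)^k-(\mathrm iy_j)^k|\le kr^{k-1}x_j$, and so
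\[
\tr Z^k\le r^k+kr^{k-1}(1-r)+\sum_j\operatorname{Re}(\mathrm iy_j)^k .
\]
If $4\nmid k$, the last sum is at most 0, while $N(T)\ge1-o(1)$ by comparison with a random tournament. If $4\mid k$, the sum is at most $\tr K^k$ by Jensen's inequality. Fang and Huang~\cite{FH} proved that $\tr K^k\le\tr K_0^k$ in this case, while $N(\Car_n)=1+\tr K_0^k+o(1)$.

The function $r^k+kr^{k-1}(1-r)$ increases strictly to 1 on $[0,1]$, so $r\to1$ in both cases. The unit Perron vector $v$ has $(\one^\top v)^2/n=r$. Hence $|v-\one/\sqrt n|\to0$ and $|Kv|\to0$, which gives $\rho\to0$. Finally, if $k\equiv2\pmod4$, then $1-o(1)\le N(T)\le1-\theta^k+o(1)$.
\end{proof}

\section{Lengths not divisible by 4}

\begin{theorem}\label{thm:dr}
Let $k\ge5$ be an integer not divisible by 4.
\begin{enumerate}
\item[(a)] $c(n,k)=\big(1+k/n+O(n^{-2})\big)R(n,k)$.
\item[(b)] For large $n$, every extremal $n$-tournament is balanced.
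\item[(c)] For large $n$, if a doubly regular $n$-tournament exists, then every extremal $n$-tournament is doubly regular.
\end{enumerate}
\end{theorem}

Put $X=E/n^2$, $q=\|X\|_F$, $\eta=\rho^2+q^2/n$ and $Y=|\tr K^k|$. Since $X=-K^2-(I/n-J/n^2)$, the eigenvalues of $X$ lie in $[-1/n,1/2]$, and
\begin{equation}\label{eq:q}
\theta^2\le q+1/n,\qquad q\le\|K^2\|_F+n^{-1/2}\le\theta+n^{-1/2}.
\end{equation}
The following refinement of \eqref{eq:exp} is verified in Section~\ref{sec:app}.

\begin{lemma}\label{lem:fine}
Let $j_0=(k-1)/2$ for odd $k$, and $j_0=k/2-2$ for $k\equiv2\pmod4$. There is a function $\alpha(n)=(n)_k/n^k+k/n+O(n^{-2})$ such that every $n$-tournament satisfies
\[
N(T)=\alpha(n)-\frac{k\Lambda}{n^3}-\frac kn\sum_{j=2}^{j_0}\tr(-X)^j-Y+O\big(\rho^4+n^{-1/2}\eta+n^{-9/2}\big),
\]
with a further error $O(q^3/n)$ when $k\ge10$ is even.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:dr}]
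Let $T$ be extremal. If $k\ne6$, then $j_0\ge2$ and $\sum_{j=2}^{j_0}\tr(-X)^j\ge q^2/2$. If $k$ is even, then $q=o(1)$ by Lemma~\ref{lem:coarse} and \eqref{eq:q}. Hence
\begin{equation}\label{eq:up}
N(T)\le\alpha(n)-Y+O(n^{-9/2})+
\begin{cases}-\beta\eta,&k\ne6,\\-\beta\rho^2+o(q^2/n),&k=6.\end{cases}
\end{equation}

(a) The Cauchy--Schwarz inequality gives $\|K^2\|_F^4\le|\tr K^6|$, so $q^2/n=O(|\tr K^6|+n^{-2})$ by \eqref{eq:q}. For every $k$, therefore,
\[
N(T)\le\alpha(n)-\beta(\eta+Y)+O(n^{-2}).
\]
For odd $n$, consider a random circulant tournament. The eigenvalues of its matrix $S$ are $2\mathrm i\sum_{j=1}^{(n-1)/2}\pm\sin(2\pi jt/n)$ with independent signs, and these have sixth moment $O(n^3)$. So some regular tournament has $|\tr K^6|=O(n^{-2})$, and by Lemma~\ref{lem:fine} it has $N=\alpha(n)+O(n^{-2})$. The ratio $c(n,k)/R(n,k)$ is nonincreasing in $n$ by averaging over subtournaments, so the lower bound extends to even $n$.

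This proves (a). It also gives $\eta+Y=O(n^{-2})$, and so
\[
\sigma=O(n),\qquad\theta=o(1),\qquad \theta^k=O(n^{-2})\ \text{ if $k$ is even}.
\]

(b) If $T$ is not balanced, choose $u,v$ with $s_u-s_v\ge4$. All scores are $O(\sqrt n)$ and $\theta=o(1)$, so there are $(\frac18+o(1))n^2$ paths $u\to w\to w'\to v$. Reverse one of them chosen uniformly at random. Write $S'=S+\Delta$, $K'$ and $s'$ for the new data. We show that the expectation of $N$ increases.

The quantity $\sigma$ drops by at least 8. For $j\ge1$ we have $|K^js|=o(\sqrt n)$ and $|K'^js'-K^js|=O(n^{-1/2})$. So $-k\Lambda/n^3$ increases by at least $(8k-o(1))n^{-3}$. It remains to show that the other terms of \eqref{eq:exp} have expected change $o(n^{-3})$.

Each $t(\Gamma)$ changes by $O(n^{-2})$, which deals with the terms having $i\ge2$. The terms in item 6 are $O(n^{-4})$. For the rest we use the following consequence of the random choice. If a function $g(x,y)$ has root mean square at most $\gamma$ in each row and each column, then $|g|$ has expectation $O(\gamma)$ on each of the three reversed pairs.

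For even $k$, the rows and columns of $K^{k-1}$ have root mean square at most $\theta^{k-2}/n=o(n^{-2})$. So the part of the change of $\tr K^k$ that is linear in $\Delta$ has expectation $o(n^{-3})$. Terms of higher order in $\Delta$ are $O(n^{-4})$, except for $n^{-k}\tr(\Delta^2S^{k-2})=O(\theta^{k-4}n^{-3})$.

The remaining terms have the form $O(1/n)\,t(\Gamma)$. Since $S_{xy}^2=1-[x=y]$, a double edge can be deleted at the cost of a term with coefficient $O(n^{-2})$. So assume that $\Gamma$ is simple. We may assume that it has at least two edges, since otherwise $t(\Gamma)$ is constant. The change of $t(\Gamma)$ is
\[
n^{-2}\sum_{e}\sum_{x,y}\Delta_{xy}\,t_e(x,y)+O(n^{-3}),
\]
where $t_e(x,y)$ is the average of the product over the edges other than $e$, with the ends of $e$ sent to $x$ and $y$. Fix either end of $e$, say at $x$. If some other edge avoids that end, then averaging first over the two ends of that edge shows that $t_e(x,\cdot)$ has root mean square at most $\theta$. Otherwise $t_e$ is, up to sign, a positive power of $s_x/n$. In both cases the root mean square is $o(1)$, so the expected change of $t(\Gamma)$ is $o(n^{-2})$. This contradicts extremality and proves (b).

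(c) By (b), $T$ is regular. On $\one^\perp$, the $n-1$ eigenvalues $\lambda$ of $-K^2$ have mean $1/n$ and satisfy $\sum(\lambda-1/n)^2=q^2$. Let $Y_0$ be the value of $Y$ for a doubly regular tournament, in which every $\lambda$ equals $1/n$. By convexity $Y\ge Y_0$, and for $k=6$
\[
Y-Y_0=\sum(\lambda-1/n)^2(\lambda+2/n)\ge2q^2/n .
\]
By Lemma~\ref{lem:fine}, a doubly regular tournament has $N=\alpha(n)-Y_0+O(n^{-9/2})$. Comparison with \eqref{eq:up} gives $q^2/n=O(n^{-9/2})$, that is, $\|E\|_F^2=O(\sqrt n)$.

Suppose that $E\ne0$, and let $U$ index its nonzero rows. Choose a nonzero column $y=Ee_u$ with the least number $m$ of nonzero entries. Regularity gives $SE=ES$ and $\one^\top y=0$. So $Sy=ESe_u$ is supported on $U$, and its entries are at most $\sqrt m\,|y|$ in absolute value. Since $E$ is integral,
\[
\|E\|_F^2\,|y|^2\ge|U|\,m\,|y|^2\ge|Sy|^2=n|y|^2+y^\top Ey\ge(n-\|E\|_F)|y|^2 .
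\]
This is impossible for large $n$. Hence $E=0$.
\end{proof}

\section{Lengths divisible by 4}

\begin{theorem}\label{thm:car}
Let $k\ge8$ be divisible by 4. For all large $n$, every $n$-tournament $T$ satisfies $c(T,k)\le c(\Car_n,k)$, with equality only if $T\cong\Car_n$.
\end{theorem}

\subsection{Diamonds}

For a set of four vertices, average the product of the entries of $S$ over its three undirected 4-cycles. This average is invariant under switching. If we switch so that one vertex is a source, it equals $\frac13$ when the other three are transitive, and $-1$ when they form a 3-cycle. In the second case we call the set a {\bf diamond}. Let $\delta$ be the number of diamonds in $T$.

If a vertex lies in no diamond, then making it a source makes the tournament transitive, and so there are no diamonds at all. This has two consequences.
\begin{enumerate}
\item[(D1)] A 6-tournament with a diamond has at least three. Indeed, adding either of the other two vertices to the diamond creates a diamond through that vertex.
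\item[(D2)] If $\phi$ is a function of $j$-tournaments that is invariant under isomorphism and switching, then $\sum_{|Q|=j}\phi(T[Q])$ is within $O(\delta n^{j-4})$ of its value for the transitive tournament.
\end{enumerate}

For even $n=2m$ and $y\in\{\pm1\}^m$, write $T_y=T(y_1,-y_1,\dots,y_m,-y_m)$. Changing one coordinate of $y$ reverses one edge, and $T_{\one}=\Car_n$.

\begin{lemma}\label{lem:edit}
By reversing $O\big(\delta/n+\sum_v(|s_v|-1)_+\big)$ edges, $T$ can be made isomorphic to $\Car_n$ if $n$ is odd, and to some $T_y$ if $n$ is even.
\end{lemma}

\begin{proof}
Some vertex lies in at most $4\delta/n$ diamonds. Switching it to a source leaves at most $4\delta/n$ cycles of length 3. A nontransitive tournament has an edge $u\to v$ with $od(u)\le od(v)$, and reversing this edge lowers the number of 3-cycles. So at most $4\delta/n$ reversals turn $T$ into some $T(\eps)$. Each changes $\sum(|s_v|-1)_+$ by at most 4.

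Extend $\eps$ by $\eps_{a+n}=-\eps_a$. Translating this sequence does not change the isomorphism type. Define $h$ by $h_a-h_{a-1}=\eps_a$ and $h_{a+n}=-h_a$. Then $2h_a$ is an integer of the same parity as $n$, and $|s_a|=|h_{a-1}+h_a|$. Hence
\[
\sum_{a\le n,\ |h_a|>1}|h_a|\le\tfrac32\sum_a(|s_a|-1)_+ .
\]
If $h_a=\max h>1$, exchange the vertices in positions $a$ and $a+1$. This reverses one edge, lowers $h_a$ by 2, and lowers the left side by at least 1. We end with $|h|\le1$. For odd $n$ this means that $\eps$ alternates. For even $n$, translate so that $h_0=0$; we then have some $T_y$.
\end{proof}

Let $\mathcal I(T)=n^{-k}\sum_{v_j\text{ distinct}}\prod_{j\in\Z_k}S_{v_jv_{j+1}}$ be the total contribution of the whole cycle to \eqref{eq:exp}. It is invariant under switching.

\begin{lemma}\label{lem:diamond}
For large $n$, every $n$-tournament satisfies $\mathcal I(T)\le \mathcal I(\Car_n)-\beta\delta/n^4$.
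\end{lemma}

\begin{proof}
Divide $[0,1]$ into $n$ equal intervals, one for each vertex. Let $W(x,y)$ be given by $S$ between different intervals and by $\sgn(y-x)$ within an interval. The transitive tournament gives $W_0(x,y)=\sgn(y-x)$. Sort $k$-tuples of points by the set of intervals that they meet. By (D2), $\tr W^k-\mathcal I(T)$ is within $O(\delta/n^5)$ of $\tr W_0^k-\mathcal I(\Car_n)$. So it suffices to prove
\[
\tr W_0^k-\tr W^k\ge\beta\bar\delta,
\]
where $\bar\delta\ge24\delta/n^4$ is the probability that four random points form a diamond.

Let $f^*$ be the decreasing rearrangement of $|f|$, and put $(Uf)(r)=\int_0^{1-r}f$. We claim that
\begin{equation}\label{eq:maj}
\int_0^b(Wf)^*\le\int_0^bUf^*=\int_{1-b}^1\int_0^rf^*(x)\,dx\,dr .
\end{equation}
Let $g$ and $f$ take values in $\{0,\pm1\}$, with supports of measures $b$ and $a$. Suppose that $fg=\pm1$ on sets of measures $c_\pm$, and put $c=c_++c_-\ge(a+b-1)_+$. Skew-symmetry gives
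\[
\langle g,Wf\rangle\le\tfrac12\iint|g(x)f(y)-g(y)f(x)|=ab-c^2+2c_+c_-\le ab-\tfrac12c^2\le\int_{1-b}^1\min(a,r)\,dr .
\]
For general bounded $f$, apply this to each function $\sgn(f)1_{|f|>t}$, integrate over $t$, and maximize over $g$. This proves \eqref{eq:maj}.

Fix $v\in[0,1]$ and put $f_j=W^j(\cdot,v)$, $\varphi_j=U^{j-1}1$ and $\Delta_j(b)=\int_0^b(\varphi_j-f_j^*)$. Then $\Delta_1=0$, and \eqref{eq:maj} gives $\Delta_{j+1}(b)\ge\int_{1-b}^1\Delta_j$. Thus every $\Delta_j$ is nonnegative, and $\int b\Delta_{j+1}(b)\,db\ge\frac12\int b\Delta_j(b)\,db$.

For $W_0$ we have $f_j^*=\varphi_j$. To see this, extend functions by $f(x+1)=-f(x)$, so that $W_0f(x)=\int_x^{x+1}f$. If $f(x_0+t)=\varphi(2|t|)$ for $|t|<\frac12$, then $W_0f(x_0-\frac12+t)=(U\varphi)(2|t|)$, and induction applies.

Let $\ell=k/2$, so that $\tr W^k=\int\|f_\ell\|^2\,dv$. The function $\varphi_{\ell-1}$ is concave and vanishes at 1, so $-\varphi_\ell'(b)=\varphi_{\ell-1}(1-b)\ge\beta b$. Integration by parts gives
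\[
\|\varphi_\ell\|^2-\|f_\ell\|^2=\int(\varphi_\ell-f_\ell^*)(\varphi_\ell+f_\ell^*)\ge\int(-\varphi_\ell')\Delta_\ell\ge\beta\int b\,\Delta_2(b)\,db .
\]
Next, $\varphi_2(b)=1-b$, and $\psi(x)=x^2/2-x^4/12$ is convex on $[0,1]$ with $\psi'(0)=0$ and $\psi''(1-b)\le2b$. Hence
\[
\int\big(\psi(\varphi_2)-\psi(f_2^*)\big)\le\int\psi'(1-b)\Delta_2'(b)\,db\le2\int b\,\Delta_2(b)\,db .
\]
The average of the left side over $v$ is $D_2/2-D_4/12$, where $D_j=\frac1{j+1}-\iint\big(W^2(x,y)\big)^j$.

The definition of a diamond gives $D_2=\frac43\bar\delta$. The integral in $D_4$ is the expectation, over six random points, of the product of $W$ along a copy of $K_{2,4}$, averaged over labelings. This average lies in $[-1,1]$ and is invariant under switching. It equals $\frac15$ on diamond-free sets, as one sees from $W_0$. By (D1), six random points contain a diamond with probability at most $15\bar\delta/3$. Thus $D_4\le\frac65\cdot5\bar\delta$, and $D_2/2-D_4/12\ge\bar\delta/6$.
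\end{proof}

\subsection{Proof of Theorem~\ref{thm:car}}

Put $M_n=-\sum_{j=1}^pK_0^{2j}$, and note that $p\ge2$. Call a vector in $\{\pm1\}^n$ an {\bf arc} if it has at most one change of sign. The following lemma is verified in Section~\ref{sec:app}.

\begin{lemma}\label{lem:arc}
We have $(M_n)_{ab}=\nu(a-b)$, where $\nu$ is even, $\nu(t+n)=-\nu(t)$, and
\[
\beta n^{-2}\le\nu(t)-\nu(t+1)\le4n^{-2}\qquad(0\le t<n).
\]
The absolute row sums of $M_n$ are at most $1-2^{-p}$. Every $x\in\{\pm1\}^n$ satisfies $x^\top M_nx\le\one^\top M_n\one$. If the difference is $o(n)$, then $x$ differs from an arc in $o(n)$ coordinates.
\end{lemma}

Let $T$ be extremal, so that $\rho=o(1)$.

\medskip\noindent\emph{Step 1: comparison with the carousel.}
By (D2), each closed path in \eqref{eq:exp} is a function of $n$ up to an error $O(\delta/n^5)$. Likewise $d_a(u)$ is a sum over sets $Q\ni u$ of size at most $a$. If $Q$ has no diamond, then switching $u$ to a source shows that the contribution of $Q$ depends only on $|Q|$. So $d_a(u)$ is within $O(\delta/n^4)$ of a function of $n$, on average over $u$. A tadpole is therefore $O(\delta/n^5)$ plus a term as in item 7, with $\Gamma$ a path. Consequently
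\[
N(T)=\frac{(n)_k}{n^k}+\alpha'(n)+\mathcal I(T)-\frac{k}{n^{3}}\big(\Lambda+R_1+R_2\big)+O(\delta/n^5+\rho^4),
\]
and the same expansion holds for $\Car_n$. Here $R_1$ is a linear combination of quantities $n^2t(\Gamma)$ where $\Gamma$ has at least two leaves, and $R_2$ is a linear combination of quantities $n\,t(\Gamma)$. The coefficients are bounded and, like $\alpha'$, do not depend on the tournament. In particular $R_1=O(\sigma/n)$.

Suppose that $T$ differs in $e$ edges from a copy $C$ of $\Car_n$. Then $R_2(T)-R_2(C)=O(e/n)$. Since $N(T)\ge N(C)$, Lemma~\ref{lem:diamond} yields
\begin{equation}\label{eq:cmp}
\frac{\beta\delta}n+\Lambda(T)-\Lambda(C)\le|R_1(T)-R_1(C)|+O\Big(\frac en+\frac{\sigma^2+\sigma(C)^2}{n^3}\Big).
\end{equation}

\medskip\noindent\emph{Step 2: odd $n$.}
Here $\sigma(C)=0$, and Lemma~\ref{lem:edit} allows $e=O(\delta/n+\sigma)$. So \eqref{eq:cmp} gives $\beta\delta/n+\sigma/2=o(\delta/n+\sigma)$. Hence $\delta=\sigma=0$ and $T\cong\Car_n$.

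\medskip\noindent\emph{Step 3: for even $n=2m$, $T$ is some $T_y$.}
By Lemma~\ref{lem:edit}, $T$ differs from some $T_y$ in $d=O(\delta/n+\sigma-n)$ edges, so we may take $e\le d+m$. Since $\Lambda(C)\le\sigma(C)=n\le\sigma$, inequality \eqref{eq:cmp} gives $\sigma=O(n)$ and $\delta=O(n^2)$. Its right side is therefore $O(1)$.

Let $\tilde S=DS_0D$ be the matrix of $T_y$, and put $z=Ds$. In $\Lambda(T)=\sum_{j=0}^p s^\top K^{2j}s$ we replace $S$ by $\tilde S$, keeping $s$ fixed. The error is a sum of terms $n^{-2j}s^\top S^a(S-\tilde S)\tilde S^bs$ with $a+b=2j-1$. The entries of $s$ are $O(\sqrt n)$, and those of $S^as$ and $\tilde S^as$ are $O(n^a)$ for $a\ge1$. Thus
\[
\Lambda(T)=|z|^2-z^\top M_nz+O(d/\sqrt n).
\]
For $T_y$ itself, the vector corresponding to $z$ is $-(y_1,y_1,\dots,y_m,y_m)$. In particular $\Lambda(C)=n-\one^\top M_n\one$.

The entries of $z$ are odd. Write $z=x+w$ with $x=\sgn z$, so that $\sigma-n=|w|^2+2\|w\|_1$. The bound on the row sums gives $z^\top M_nz-x^\top M_nx\le(1-2^{-p})(\sigma-n)$. After absorbing the error $O(d/\sqrt n)$, we find that the left side of \eqref{eq:cmp} is at least
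\begin{equation}\label{eq:low}
\beta(\delta/n+\sigma-n)+\big(\one^\top M_n\one-x^\top M_nx\big).
\end{equation}
Both parts are nonnegative, so both are $O(1)$. Hence $d=O(1)$, the scores of $T$ are bounded, and $x$ is within $o(n)$ coordinates of an arc. Since $x$ differs from $-(y_1,y_1,\dots,y_m,y_m)$ in at most $2d$ places, $y$ is within $o(n)$ coordinates of an arc $y'$.

By the translation invariance noted in the proof of Lemma~\ref{lem:edit}, $T_{y'}\cong\Car_n$. Apply \eqref{eq:cmp} again with $C=T_{y'}$, for which $e=o(n)$. After averaging over two leaves, each $n^2t(\Gamma)$ in $R_1$ is an average of products of two scores and some entries of $S$. The scores of $T$ and $C$ are bounded and differ at $o(n)$ vertices, so $R_1(T)-R_1(C)=o(1)$. The right side of \eqref{eq:cmp} is now $o(1)$, and \eqref{eq:low} gives $d=o(1)$. Thus $T=T_y$.

\medskip\noindent\emph{Step 4: $y$ is an arc.}
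In the $a$th pair of vertices of $T_y$, label the vertex of sign $+$ as $a$ and the other as $a+m$. The matrix of $T_y$ becomes
\[
B-\sum_{a=1}^my_aL_a,\qquad L_a=e_ae_{a+m}^\top-e_{a+m}e_a^\top,
\]
where $B$ is the skew-symmetric circulant on $\Z_n$ with edges $a\to a+1,\dots,a+m-1$. Extend $y$ by $y_{a+m}=-y_a$. Translations of $y$ correspond to rotations of $\Z_n$.

The count $n^kN(T_y)$ is a multilinear polynomial in $y_1,\dots,y_m$, whose coefficients of degree $r$ are $O(n^{k-2r})$. It is even, because rotation by $m$ negates $y$. So changing one coordinate changes the part of degree greater than 2 by $O(n^{k-5})$.

Let $A=J+B$. The coefficient of $y_ay_b$ is
\[
k\sum_{\substack{i+j=k-2\\i,j\ge1}}\tr(L_aA^iL_bA^j)+\kappa(a,b),
\]
where $\kappa$ corrects for repeated vertices. By M\"obius inversion, $\kappa$ is a fixed combination of sums of products of entries of $A$. In each sum, four vertices are fixed at $a,a+m,b,b+m$ and at most $k-5$ are free. Replacing $a$ by $a+1$ affects only those products in which a free vertex lies in $\{a,a+1,a+m,a+m+1\}$, provided that $b\not\equiv a,a+1\pmod m$. For such $b$, therefore,
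\[
\kappa(a,b)=O(n^{k-5}),\qquad\kappa(a+1,b)-\kappa(a,b)=O(n^{k-6}).
\]

Put $u_a=e_a+e_{a+m}$ and $v_a=e_a-e_{a+m}$. Then $L_a=\frac12(v_au_a^\top-u_av_a^\top)$, $Bu_a=0$, $Jv_a=0$ and $A^i=n^{i-1}J+B^i$. It follows that
\[
\tr(L_aA^iL_bA^j)=-4\big(n^{i-1}(B^j)_{ba}+n^{j-1}(B^i)_{ab}\big).
\]
On summation the odd powers of $B$ cancel. Also $B=\left(\begin{smallmatrix}S_0&-S_0\\-S_0&S_0\end{smallmatrix}\right)$, with $S_0$ of order $m$. So the coefficient of $y_ay_b$ equals $4kn^{k-3}(M_m)_{ab}+\kappa(a,b)$. We conclude that, as $y$ changes, $n^kN(T_y)$ changes by the same amount as $2kn^{k-3}y^\top M_my$, up to an error of
\begin{itemize}
\item $O(n^{k-4})$ when one coordinate is changed;
\item $O(n^{k-5})$ when two adjacent unequal coordinates are exchanged.
\end{itemize}

By Step 3, we may translate $y$ so that it equals 1 at all but $o(m)$ of the positions $1,\dots,m$. Let $\nu$ be the function of Lemma~\ref{lem:arc} for order $m$, and put
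\[
\Phi_a=\sum_{b=1}^m\nu(a-b)y_b,\qquad\Phi^0_a=\sum_{b=1}^m\nu(a-b).
\]
The lemma gives $|\nu|=O(1/m)$, and $\nu(a)\ge\beta(m/2-|a|)/m^2$ for $|a|\le m/2$. We have $\Phi^0_1=\nu(0)$, $\Phi^0_{a+1}-\Phi^0_a=2\nu(a)$ and $\Phi^0_{m+1-a}=\Phi^0_a$. Moreover $\Phi-\Phi^0$ is $o(1)$, and its increments are $o(1/m)$. Hence
\[
\Phi_a\ge\beta\quad(m/4\le a\le3m/4),\qquad\Phi_{a+1}-\Phi_a\ge\beta/m\quad(|a|\le m/3).
\]
Changing $y_a$ from $-1$ to 1 raises $y^\top M_my$ by $4\Phi_a+4\nu(0)$. Changing $(y_a,y_{a+1})$ from $(1,-1)$ to $(-1,1)$ raises it by $4(\Phi_{a+1}-\Phi_a)+8(\nu(0)-\nu(1))$. In the respective ranges, these gains outweigh the errors above.

By extremality, $y$ equals 1 on $[m/4,3m/4]$, hence equals $-1$ on $[-3m/4,-m/4]$, and is nondecreasing in between. So $y$ is an arc and $T\cong\Car_n$. \qed

\section{Generalizations and future directions}

For $4\mid k$ it remains to find how large $n$ must be; we have not estimated this. For $k=5$ and $4\mid n$, we do not know whether the value $b(n)$ of Proposition~\ref{prop:exist} can be exceeded. For $k\ge6$ not divisible by 4 and $n\not\equiv3\pmod4$, Theorem~\ref{thm:dr} shows that extremal tournaments are balanced but does not identify them. Theorem~\ref{thm:five} suggests that for $n\equiv2\pmod4$ they arise by deleting a vertex from a doubly regular tournament, whenever one exists.

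\section{Appendix: Verification of Lemmas~\ref{lem:fine} and~\ref{lem:arc}}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:fine}]
Put $\zeta=n^{-1/2}\eta+n^{-9/2}$. Since $\sigma$ is an integer, either $\rho=0$ or $\rho\ge n^{-3/2}$. Hence $n^{-2}\rho=O(\zeta)$.

Besides its usual $S$-edges, allow $\Gamma$ to have $E$-edges, of weight $E_{xy}/n$. This weight is bounded by 1, vanishes on the diagonal, and has mean $\rho^2$ and mean square $q^2$. Put
\[
\omega(\Gamma)=\sum_v\big(\lceil\deg(v)/2\rceil-1\big)_+,
\]
and call $n^{-i}t(\Gamma)$ \emph{admissible} if $\omega(\Gamma)\le i$. Every term of \eqref{eq:exp} is a bounded multiple of an admissible one. We rewrite terms by two rules.
\begin{enumerate}
\item[(R1)] For two parallel $S$-edges, use $S_{xy}^2=1-[x=y]$.
\item[(R2)] For a vertex $z$ whose only edges are $S$-edges to two distinct vertices, use $\avg_zS_{xz}S_{zy}=1/n-[x=y]-E_{xy}/n$.
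\end{enumerate}
A factor $[x=y]$ identifies two vertices, which raises $i$ by 1 and $\omega$ by at most 1. No other outcome raises $\omega$. So the rules preserve admissibility, and each removes two $S$-edges.

We claim that an admissible term with $i\ge2$ equals a function of $n$, of size $O(n^{-2})$, plus $O(\zeta)$. We may assume that neither rule applies and that $\Gamma$ has no loop. If some vertex has an $S$-edge as its only edge, then the term is $O(n^{-2}\rho)$. Otherwise, every non-isolated vertex that is not on an $E$-edge has at least three distinct neighbors. There are four cases.
\begin{itemize}
\item With two or more $E$-edges, the term is $O(n^{-2}q^2)$ by the Cauchy--Schwarz inequality.
\item With one $E$-edge and $i\ge3$, it is $O(n^{-3}q)=O(n^{-3/2}q^2+n^{-9/2})$.
\item Suppose that there is one $E$-edge $xy$ and $i=2$. If there were another non-isolated vertex, then $\omega\le2$ would force exactly two, both adjacent to $x$ and $y$. Then $\deg x\ge3$ and $\omega\ge3$, a contradiction. So $\Gamma$ is the $E$-edge alone, with $t=\rho^2$, or has in addition a parallel $S$-edge, with $t=0$.
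\item With no $E$-edge, either $\Gamma$ has no edges and $t=1$, or it has at least four vertices of degree at least 3. In the latter case $i\ge4$. As $\Gamma$ is simple, averaging first over the ends of one edge gives $|t|\le\theta$. Finally $n^{-4}\theta\le n^{-4}\sqrt q+n^{-9/2}=O(\zeta)$, as one sees by treating $q\le1/n$ and $q>1/n$ separately.
\end{itemize}
This proves the claim, and we turn to the terms listed in Section~\ref{sec:exp}.

Item 7 is $O(\rho^2/n)$, and so is a tadpole with $a=2$, since $d_2=-1+1/n$. For $a\ge4$ we have $|d_a(u)|\le\theta^2$. The tadpole is then $O(\rho\theta^2/n)=O(\rho q/n+\rho/n^2)=O(\zeta)$.

The closed path with $j=1$ is a function of $n$ equal to $k/n+O(n^{-2})$. For $j\ge2$, apply (R2) at every second vertex. Up to terms covered by the claim, the result is $-\frac kn\tr(-X)^j$.

For even $k$ we have $\tr K^k=-Y$, and there are $k$ figure eights in which one cycle has length 2. Up to terms covered by the claim, these cancel the closed path with $2j=k-2$. The other figure eights occur only for $k\ge10$, and we may take $a\ge4$ and $b\ge6$. Apply (R2) at every second vertex, keeping the common vertex. The only outcome with $i=1$ is
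\[
\pm n^{-1}\avg_u\ n(X^{a/2})_{uu}\cdot n(X^{b/2})_{uu}.
\]
The first factor in the average is bounded by 1, and the absolute value of the second has mean at most $q^3$. Collecting all terms proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:arc}]
We have $(S_0^j)_{ab}=g_j(b-a)$, where $g_j(t+n)=-g_j(t)$ and $g_{j+1}(t)=\sum_{r=1}^{n-1}g_j(t-r)$. Hence
\[
g_{j+1}(t+1)-g_{j+1}(t)=g_j(t)+g_j(t+1).
\]
In particular $g_2(0)=1-n$ and $g_2(t)=2t-n$ for $0<t<n$. So the absolute row sums of $K_0^2$ are at most $\frac12$. This gives the bound on the row sums of $M_n$, and also $|g_{2j-1}|\le(n^2/2)^{j-1}$.

With $\nu=-\sum_{j=1}^pn^{-2j}g_{2j}$, we obtain
\[
\nu(t)-\nu(t+1)=n^{-2}\big(\gamma(t)+\gamma(t+1)\big),\qquad\gamma=\sum_{j=1}^pn^{2-2j}g_{2j-1}.
\]
Here $\gamma(0)=\gamma(n)=0$, and $2^{1-p}\le\gamma(t)\le2$ for $0<t<n$. This proves the bounds on the increments. It also shows that $\nu_1=-g_2/n^2$ and $\nu-2^{-p}\nu_1$ are both strictly decreasing on $[0,n]$.

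Let $\xi$ be any even function on $\Z_{2n}$ that is strictly decreasing on $[0,n]$. We claim that, among $x\in\{\pm1\}^{\Z_{2n}}$ with sum zero, the form $\sum_{a,b}\xi(a-b)x_ax_b$ is largest when the 1's form an interval.

If they do not, there are $a_1<a_2$, with $a_1+1<a_2$ and $a_2+1<a_1+2n$, at both of which $(x_a,x_{a+1})=(-1,1)$. Consider the reflection $\bar a=a_1+a_2+1-a$, and let $H$ be the open half of the circle, on one side of its axis, that contains $a_1$ and $a_1+1$. Put $w_a=(x_a-x_{\bar a})/2$. The form equals a quantity depending only on the sums $x_a+x_{\bar a}$, plus
\[
2\sum_{a,b\in H}w_aw_b\big(\xi(a-b)-\xi(a-\bar b)\big).
\]
Every bracket is positive, and $w_{a_1}w_{a_1+1}<0$. Exchanging $x_a$ and $x_{\bar a}$ for each $a\in H$ with $w_a<0$ therefore increases the form. This proves the claim.

Extend $x\in\{\pm1\}^n$ by $x_{a+n}=-x_a$, and apply the claim to $\nu-2^{-p}\nu_1$ and to $\nu_1$. This gives
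\[
\one^\top M_n\one-x^\top M_nx\ge2^{-p}n^{-2}\big(|S_0\one|^2-|S_0x|^2\big)\ge0 .
\]
The entries of $S_0x$ are $f(a)=\sum_{r=1}^{n-1}x_{a+r}$. This sequence satisfies $f(a+n)=-f(a)$ and moves by at most 2 at each step. Hence
\[
|S_0x|^2\le\sum_{r=1}^n\min(\max|f|,r)^2+O(n^2),
\]
whereas $|S_0\one|^2=n^3/3+O(n^2)$. If $\one^\top M_n\one-x^\top M_nx=o(n)$, it follows that $\max|f|=n-o(n)$. So some $n-1$ consecutive terms of the extended sequence are equal, with $o(n)$ exceptions. This says that $x$ is within $o(n)$ coordinates of an arc.
\end{proof}

\end{document}
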